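\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\setlist[enumerate]{label=\textup{(\roman*)}}

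\title[Symbolic Powers under Linear Substitutions]{Regularity of Symbolic Powers of Polymatroidal Ideals under Arbitrary Linear Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be obtained from a polymatroidal ideal of degree $d$ by replacing the variables with arbitrary nonzero ideals of linear forms. Over any field, and with no genericity assumption, we prove
\[
\omega(I^{(s)})=\reg I^{(s)}=\reg I^s=sd\qquad(s\ge1),
\]
where $\omega$ is the top degree of a minimal generator. The monomial case is a theorem of Ahmed and Namiq. We also show that $\reg(I^s:K)\le sd$ for every ideal $K$, and that $(I^s:K)/I^s$ is zero or has regularity exactly $sd-1$. This applies in particular to $I^{(s)}/I^s$. Finally, for every $d\ge3$ we construct squarefree monomial ideals of degree $d$ whose powers all have linear quotients and for which $\reg I^{(s)}/\reg I^s$ is arbitrarily large. This answers the regularity part of a question of Ficarra and Moradi in the negative.
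\end{abstract}

\maketitle

\section{Introduction}

Polymatroidal ideals and products of ideals of linear forms are two basic families of ideals whose powers all have linear resolutions \cite{BrunsConca,ConcaHerzog}. We study the symbolic powers of a class that contains both. Let $S=\kk[x_1,\ldots,x_r]$ be standard graded over a field $\kk$, with graded maximal ideal $\m$. Our symbolic powers are
\[
I^{(s)}=\bigcap_{\p\in\Ass(S/I)}\bigl(I^sS_\p\cap S\bigr),
\]
so embedded primes are taken into account. For a nonzero homogeneous ideal $J$, let $\omega(J)$ be the top degree of $J/\m J$. If $L$ is a monomial ideal, $\cG(L)$ denotes its set of minimal monomial generators.

An equigenerated monomial ideal $L\subseteq\kk[z_1,\ldots,z_n]$ is \emph{polymatroidal} if the exponents of $\cG(L)$ are the bases of a discrete polymatroid \cite{HerzogHibi}. Ficarra and Moradi \cite[Conjecture~A]{FicarraMoradi} predicted that $\reg L^{(s)}=\reg L^s$ for these ideals. Ahmed and Namiq \cite[Theorem~1.1]{AN} confirmed this by proving $\omega(L^{(s)})=\reg L^{(s)}=sd$, where $d$ is the generating degree. Their upper bound rests on Takayama's formula and their lower bound on a divisibility test for monomial generators, so both use the $\ZZ^n$-grading.

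We show that the result does not depend on this grading. A \emph{linear prime} is an ideal generated by linear forms. Given nonzero linear primes $P_1,\ldots,P_n\subseteq S$ and a polymatroidal ideal $L$ generated in degree $d$, we call
\[
L(P_1,\ldots,P_n)=\sum_{z^{\bu}\in\cG(L)}P_1^{u_1}\cdots P_n^{u_n}
\]
a \emph{linearly polymatroidal ideal} of degree $d$. The $P_i$ may be in any relative position, and they may be repeated. The choice $P_i=(x_i)$ returns $L$. If $L$ is principal, we get a product of linear primes. If $L$ is a squarefree Veronese ideal and the $P_i$ are principal, we get the ideal of $d$-fold products of an arbitrary list of linear forms.

\begin{theorem}\label{thm:main}
Let $I\subseteq S$ be a linearly polymatroidal ideal of degree $d\ge1$, and let $s\ge1$.
\begin{enumerate}
\item We have $\omega(I^{(s)})=\reg I^{(s)}=\reg I^s=sd$.
\item For every ideal $K\subseteq S$, the ideal $I^s:K$ is homogeneous and $\reg(I^s:K)\le sd$. If $I^s:K\ne I^s$, then $\reg\bigl((I^s:K)/I^s\bigr)=sd-1$.
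\item If $I^{(s)}\ne I^s$, then $\reg(I^{(s)}/I^s)=sd-1$.
\end{enumerate}
\end{theorem}

Part (i) with $P_i=(x_i)$ is the theorem of Ahmed and Namiq. Parts (ii) and (iii) go beyond it even in that case. The formula in (iii) was found for complementary edge ideals by Ficarra, Moradi, and Muta \cite{FMM}.

The upper bounds come from a statement about intersections. Put $E=[n]$ and $P_F=\sum_{i\in F}P_i$. If $\tau:2^E\to\ZZ_{\ge0}$ is supermodular with $\tau(\emptyset)=0$ and $\kappa:2^E\to\ZZ_{\ge0}$ is any nondecreasing function, Theorem~\ref{thm:upper} gives
\[
\reg\bigcap_{F\subseteq E}P_F^{\tau(F)-\kappa(F)}\le\tau(E).
\]
The bound in \cite[Theorem~3.2]{AN} is the case where $P_i=(x_i)$ and $\kappa$ is zero on a lower ideal of $2^E$ and large elsewhere. We take the supermodular point of view from that paper. In place of degree complexes we use the approximation method of Conca and Herzog \cite{ConcaHerzog} and Derksen and Sidman \cite{DerksenSidman}. The lower bound in (i) needs a separate argument, because products of linear forms can satisfy linear relations. We find a minimal generator of degree $sd$ by means of a valuation attached to a suitably chosen flag of subspaces.

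Several cases were known for ordinary powers. The linear resolution and the primary decomposition in Theorem~\ref{thm:upper} are in \cite{ConcaHerzog} for products of linear primes, in \cite{ConcaHerzog,HerzogVladoiu} for polymatroidal ideals, and in \cite{BTX} for fold products of linear forms. For principal $P_i$ they are closely related to the vanishing and surjectivity theorems of Eur, Fink, and Larson \cite{EFL} on wonderful varieties, which we do not use. Symbolic powers of fold products have been studied under genericity assumptions, for instance in \cite{LinShen,Mantero}.

One may hope to drop the polymatroid altogether. Question~D of \cite{FicarraMoradi} asks whether $\reg I^{(s)}=\reg I^s$, and whether $I^{(s)}$ is componentwise linear, for every equigenerated monomial ideal whose powers all have linear resolutions, or linear quotients. Componentwise linearity fails \cite{ANcochordal,AN}. The regularity equality holds for the polymatroidal ideals, edge ideals, and complementary edge ideals covered by the question \cite{ANcochordal,AN,FMM}, and in fact for all edge ideals \cite{ChenHu}. In general it fails by an arbitrarily large factor.

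\begin{theorem}\label{thm:counter}
Let $d\ge3$ and $C>0$. There is a squarefree monomial ideal $I$ generated in degree $d$ such that every power of $I$ has linear quotients and
\[
\reg I^{(s)}\ge\omega(I^{(s)})>C\reg I^s\qquad\text{for all sufficiently large }s.
\]
\end{theorem}

Section~\ref{sec:prelim} collects the facts on supermodular functions and approximations. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:lower} proves the lower bound and Theorem~\ref{thm:main}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and shows that the condition $d\ge3$ cannot be weakened.

\section{Supermodular functions and approximations}\label{sec:prelim}

Let $E$ be a finite set. We call $\tau:2^E\to\ZZ_{\ge0}$ \emph{admissible of degree $d$} if $\tau(\emptyset)=0$, $\tau(E)=d$, and
\[
\tau(F)+\tau(G)\le\tau(F\cap G)+\tau(F\cup G)\qquad(F,G\subseteq E).
\]
For $i\in F$, this inequality gives
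\begin{equation}\label{eq:marginal}
0\le\tau(\{i\})\le\tau(F)-\tau(F\setminus\{i\})\le d-\tau(E\setminus\{i\}).
\end{equation}
In particular, $\tau$ is nondecreasing. Write $u(F)=\sum_{i\in F}u_i$, let $\mathbf e_i$ be the unit vectors, and put
\[
\cB(\tau)=\{\bu\in\ZZ_{\ge0}^E:u(E)=d\text{ and }u(F)\ge\tau(F)\text{ for all }F\subseteq E\}.
\]
These sets are exactly the sets of bases of discrete polymatroids. The rank function is $F\mapsto d-\tau(E\setminus F)$, and $\tau(F)$ is the minimum of $u(F)$ on $\cB(\tau)$ \cite{HerzogHibi}. The sum of two sets of bases is again a set of bases \cite[Theorem~5.3]{ConcaHerzog}, so
\begin{equation}\label{eq:sum}
\cB(\tau)+\cB(\tau')=\cB(\tau+\tau').
\end{equation}
For $F\subseteq E$, the restriction $\tau|_F$ to $2^F$ is admissible. So is the contraction $\tau/F$, defined on subsets of $E\setminus F$ by $G\mapsto\tau(G\cup F)-\tau(F)$. The \emph{support} of $\tau$ is $T=\{i\in E:\tau(E\setminus\{i\})<d\}$.

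\begin{lemma}\label{lem:super}
Let $\tau$ be admissible of degree $d$, with support $T$.
\begin{enumerate}
\item We have $\tau(F)=\tau(F\cap T)$ for all $F$, and every $\bu\in\cB(\tau)$ vanishes outside $T$.
\item For $i\in T$, the function $\tau_i(F)=\max_{G\subseteq F}\bigl(\tau(G)-|G\cap\{i\}|\bigr)$ is admissible of degree $d-1$, and
\[
\tau(F)-|F\cap\{i\}|\le\tau_i(F)\le\tau(F).
\]
In particular, $\cB(\tau_i)+\mathbf e_i\subseteq\cB(\tau)$.
\item For $F\subseteq E$, we have $\{\bu\in\cB(\tau):u(F)=\tau(F)\}=\cB(\tau|_F)\times\cB(\tau/F)$. For every chain of subsets $F_k$ of $E$, some $\bu\in\cB(\tau)$ satisfies $u(F_k)=\tau(F_k)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:marginal} and from $u_i\le d-\tau(E\setminus\{i\})$.

For (ii), the function $\delta(G)=\tau(G)-|G\cap\{i\}|$ is supermodular. If $G\subseteq F$ and $G'\subseteq F'$ attain the maxima, then
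\[
\tau_i(F)+\tau_i(F')\le\delta(G\cap G')+\delta(G\cup G')\le\tau_i(F\cap F')+\tau_i(F\cup F').
\]
Also $\tau_i\ge0$ and $\tau_i(\emptyset)=0$. Since $i\in T$, we have $\delta\le d-1=\delta(E)$. The two bounds follow from the definition and the monotonicity of $\tau$.

For (iii), let $u(F)=\tau(F)$ and $u(E)=d$. The vector $\bu$ lies in the product exactly when $u(G)\ge\tau(G)$ for all $G$ comparable with $F$. In that case an arbitrary $G$ satisfies
\[
u(G)=u(G\cap F)+u(G\cup F)-u(F)\ge\tau(G\cap F)+\tau(G\cup F)-\tau(F)\ge\tau(G).
\]
For the last assertion, refine the chain to a maximal one and iterate the product formula. Each resulting factor has a ground set of size one and consists of one point.
\end{proof}

The next lemma is a module form of the argument in \cite[Section~3]{ConcaHerzog}. It is a variant of the approximation results of \cite{CNV,DerksenSidman}, and we include a proof of the form we need. Modules are finitely generated and graded, maps preserve degrees, and $\reg0=-\infty$. We use the formula
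\begin{equation}\label{eq:CH}
\reg M=\max\{\reg(M/xM),\reg H^0_\m(M)\},
\end{equation}
valid for every linear form $x$ that is a nonzerodivisor on $M/H^0_\m(M)$ \cite[Proposition~1.2]{ConcaHerzog}. Recall also that $H^0_\m(M)$ vanishes in degrees above $\reg M$.

\begin{lemma}\label{lem:approx}
Let $M$ be an $S$-module generated in degrees at most $e$, and let $y_1,\ldots,y_k$ span $S_1$. Suppose that each multiplication map $y_j:M\to M(1)$ factors through a module $M_j$ with $\reg M_j\le e-1$. Then $\reg M\le e$.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is infinite. We use induction on $r$, the case $r=0$ being clear. For a general linear form $x$, formula \eqref{eq:CH} applies to $M$ and to all $M_j$. The hypotheses therefore pass to $M/xM$ over $S/(x)$, and $\reg(M/xM)\le e$.

Let $f\in H^0_\m(M)$ be homogeneous of degree greater than $e$. Its image in $H^0_\m(M/xM)$ is zero, so $f=xg$ with $\deg g\ge e$. By the choice of $x$, we have $g\in H^0_\m(M)$. The image of $g$ in $H^0_\m(M_j)$ vanishes for degree reasons. Hence $y_jg=0$ for all $j$, and $f=xg=0$. Now \eqref{eq:CH} gives $\reg M\le e$.
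\end{proof}

\section{Intersections of linear primes and regularity}\label{sec:upper}

Fix nonzero linear primes $P_i\subseteq S$ for $i\in E$. Put $P_F=\sum_{i\in F}P_i$, and let $P_F^a=S$ for $a\le0$. For an admissible $\tau$ and a nondecreasing $\kappa:2^E\to\ZZ_{\ge0}$, define
\[
I(\tau)=\sum_{\bu\in\cB(\tau)}\prod_{i\in E}P_i^{u_i},
\qquad
J(\tau,\kappa)=\bigcap_{F\subseteq E}P_F^{\tau(F)-\kappa(F)}.
\]
The ideals $I(\tau)$ are the linearly polymatroidal ideals. The inequalities defining $\cB(\tau)$ give $I(\tau)\subseteq J(\tau,\kappa)$, and \eqref{eq:sum} gives $I(\tau)^s=I(s\tau)$.

\begin{theorem}\label{thm:upper}
Let $\tau$ be admissible of degree $d$, and put $I=I(\tau)$ and $J=J(\tau,\kappa)$. Then
\[
\reg(S/J)\le d-1\qquad\text{and}\qquad\reg(J/I)\le d-1.
\]
Moreover,
\begin{equation}\label{eq:primary}
I=\bigcap_{F\subseteq E}P_F^{\tau(F)}.
\end{equation}
In particular, $\reg J\le d$, and $I$ has a $d$-linear resolution.
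\end{theorem}

\begin{proof}
We prove the three assertions together by induction on $d$. If $d=0$, then $I=J=S$. Let $d\ge1$, and let $T$ be the support of $\tau$. By Lemma~\ref{lem:super}(i) and the monotonicity of $\kappa$, the component of $J$ indexed by $F$ contains the one indexed by $F\cap T$. So replacing $E$ by $T$ changes neither $I$ nor $J$. Both ideals are extended from the subring generated by the linear forms in $P_T$, and a polynomial extension preserves intersections and regularity. We may thus assume $E=T$ and $P_E=\m$.

Put $I_i=I(\tau_i)$, $J_i=J(\tau_i,\kappa)$, and $J'=\sum_iP_iJ_i$. Lemma~\ref{lem:super}(ii) gives
\[
P_iI_i\subseteq I\qquad\text{and}\qquad P_iJ_i\subseteq J'\subseteq J\subseteq J_i\qquad(i\in E).
\]
Hence multiplication by a linear form of $P_i$, on either $S/J$ or $S/J'$, factors through $S/J_i$. By induction $\reg(S/J_i)\le d-2$. Lemma~\ref{lem:approx} yields
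\[
\reg(S/J)\le d-1\qquad\text{and}\qquad\reg(S/J')\le d-1.
\]

Since $\m J=\sum_iP_iJ\subseteq J'$, the module $J/J'$ lies in $H^0_\m(S/J')$. So $J$ and $J'$ agree in degrees at least $d$. By induction, $J_i$ is generated by $I_i$ and forms of degree at most $d-2$. It follows that $J$ is generated by $I$ and forms of degree at most $d-1$. If $\kappa=0$, then $J\subseteq\m^d$, and hence $J=I$. This proves \eqref{eq:primary}.

Formula \eqref{eq:primary} for $\tau$ and $\tau_i$ shows that $I\subseteq I_i$. Therefore multiplication by a linear form of $P_i$ on $J/I$ factors through $J_i/I_i$, which has regularity at most $d-2$. We have seen that $J/I$ is generated in degrees at most $d-1$. Lemma~\ref{lem:approx} gives $\reg(J/I)\le d-1$.
\end{proof}

\begin{corollary}\label{cor:colon}
Let $I=I(\tau)$ have degree $d\ge1$, and let $K\subseteq S$ be any ideal. Then $I:K$ is homogeneous and $\reg(I:K)\le d$. If $I:K\ne I$, then $\reg\bigl((I:K)/I\bigr)=d-1$.
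\end{corollary}

\begin{proof}
Since $I:0=I:I$, we may assume $K\ne0$. Put $\kappa(F)=\max\{a:K\subseteq P_F^a\}$. This function is nonnegative and nondecreasing. The order of vanishing along a linear prime is additive on products, so $P_F^a:K=P_F^{a-\kappa(F)}$. By \eqref{eq:primary},
\begin{equation}\label{eq:colon}
I:K=J(\tau,\kappa),
\end{equation}
and Theorem~\ref{thm:upper} gives both upper bounds.

Suppose $I:K\ne I$. Then $K$ lies in some $\p\in\Ass(S/I)$, which is a nonzero linear prime by \eqref{eq:primary}. The module $(I:\p)/I$ is nonzero and has regularity at most $d-1$. Hence $I:\p$ contains a nonzero form $g$ of degree at most $d-1$. For a nonzero linear form $y\in\p$, the element $yg\in I$ must have degree $d$. It is a minimal generator of $I$, and it lies in $\m(I:K)$. So $\Tor_0(I,\kk)_d\to\Tor_0(I:K,\kk)_d$ is not injective, and $\Tor_1((I:K)/I,\kk)_d\ne0$.
\end{proof}

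The freedom in the choice of $\kappa$ also extends the bound in terms of support and height in \cite[Corollary~3.6]{AN} from coordinate subspaces to flats of any hyperplane arrangement.

\begin{corollary}\label{cor:flats}
Let $\ell_1,\ldots,\ell_n$ be nonzero linear forms, and let $J\subsetneq S$ be a radical ideal. Suppose that each minimal prime of $J$ has the form $(\ell_i:i\in C)$ with $|C|\ge h\ge1$. Then $\reg J^{(s)}\le s(n-h+1)$ for all $s\ge1$.
\end{corollary}

\begin{proof}
Take $P_i=(\ell_i)$ and the admissible function $\tau(F)=s\max\{|F|-h+1,0\}$. Choose one set $C$ for each minimal prime. Let $\mu(F)=s$ if $F$ contains a chosen set, and let $\mu(F)=0$ otherwise. Whenever adding an element to $F$ raises $\mu$, it also raises $\tau$ by $s$. So $\kappa=\tau-\mu$ is nondecreasing with $\kappa(\emptyset)=0$, and $J^{(s)}=J(\tau,\kappa)$.
\end{proof}

\section{Symbolic powers of linearly polymatroidal ideals}\label{sec:lower}

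Let $I=I(\tau)$. Powers of linear primes are primary. Localizing \eqref{eq:primary} for $I^s=I(s\tau)$ at a prime $\p$ and contracting therefore keeps exactly the components with $P_F\subseteq\p$. As in \cite[Proposition~4.1]{AN}, we obtain
\begin{equation}\label{eq:symbolic}
I^{(s)}=\bigcap_{F\in\cA(I)}P_F^{s\tau(F)},
\qquad
\cA(I)=\{F\subseteq E:P_F\subseteq\p\text{ for some }\p\in\Ass(S/I)\}.
\end{equation}
The remaining ingredient of Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:lower}
Let $I$ be linearly polymatroidal of degree $d$. There is a product $f\in I$ of $d$ linear forms such that $f^s\notin\m I^{(s)}$ for all $s\ge1$.
\end{theorem}

We will find a valuation on which $f^s$ has the least value among all elements of $I^{(s)}$. Localization controls every coordinate of this valuation but the last. The last coordinate is controlled by restricting to hyperplanes that do not lower the depth of the ideal.

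We first reduce to principal $P_i$. Choose nonzero linear generators $\ell_j$, $j\in E_i$, of $P_i$, with the sets $E_i$ pairwise disjoint. For $G\subseteq\bigcup_iE_i$, put $\pi(G)=\{i:E_i\subseteq G\}$. The map $\pi$ preserves intersections and inclusions, so $\tau\circ\pi$ is admissible of degree $d$. We have $P_{\pi(G)}\subseteq(\ell_j:j\in G)$, with equality when $G$ is a union of sets $E_i$. By \eqref{eq:primary}, the function $\tau\circ\pi$ and the primes $(\ell_j)$ define the same ideal $I$. Until the end of the proof of Theorem~\ref{thm:lower}, we therefore assume
\[
P_i=(\ell_i),\qquad I=(\ell^{\bu}:\bu\in\cB(\tau)),\qquad\ell^{\bu}=\prod_{i\in E}\ell_i^{u_i}.
\]

For a subspace $U\subseteq S_1$, let $E(U)=\{i:\ell_i\in U\}$. A nonzero linear form $y$ is \emph{moving} if $F=E(\kk y)$ satisfies $\tau(F)+\tau(E\setminus F)<d$. If $y$ is not moving, then $u(F)=\tau(F)$ for every $\bu\in\cB(\tau)$. Below, the depth of an ideal is its depth as a module.

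\begin{lemma}\label{lem:depth}
Let $y$ be moving, and put $F=E(\kk y)$. Let $\bar I\subseteq\bar S=S/(y)$ be the ideal defined by $\tau/F$ and the images of the forms $\ell_i$, $i\notin F$. Then $\depth\bar I\ge\depth I$.
\end{lemma}

\begin{proof}
Put $a=\tau(F)$ and $e=d-a$. Replace $F$ by one new index $*$ with $\ell_*=y$. For $G\subseteq E\setminus F$, define
\[
\tau''(G)=\tau'(G)=\tau(G),\qquad
\tau''(G\cup\{*\})=\tau(G\cup F),\qquad
\tau'(G\cup\{*\})=\tau(G\cup F)-a.
\]
Both functions are admissible. If $H\subseteq E$ meets $F$, then $P_H=P_{H\cup F}$, so \eqref{eq:primary} gives $I=I(\tau'')$. Since $\cB(\tau'')=\cB(\tau')+a\mathbf e_*$, we have $I=y^aI'$, where $I'=I(\tau')$ has degree $e$.

Because $y$ is moving, $*$ lies in the support of $\tau'$. By Lemma~\ref{lem:super}(ii) and Theorem~\ref{thm:upper}, the ideal $N=I(\tau'_*)$ satisfies
\[
I'\subseteq N\subseteq I':y,\qquad\reg N=e-1.
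\]
As $\reg I'=e$, we get $\reg(N/I')\le e-1$. Corollary~\ref{cor:colon} gives $\reg((I':y)/I')\le e-1$. These two bounds imply $\reg((I':y)/N)\le e-1$, and hence $\reg(I':y)\le e-1$.

The generator $\ell^{\bu}/y^a$ of $I'$ is nonzero in $\bar S$ exactly when $u(F)=a$. By Lemma~\ref{lem:super}(iii), the image of $I'$ in $\bar S$ is $\bar I$. So there is an exact sequence
\[
0\longrightarrow(I':y)(-1)\xrightarrow{\ y\ }I'\longrightarrow\bar I\longrightarrow0.
\]
Its first two terms have regularity at most $e$, and $\bar I$ is generated in degree $e$. Thus $\Tor_j^S(\bar I,\kk)$ is concentrated in degree $e+j$, where $\Tor^S_{j-1}((I':y)(-1),\kk)$ vanishes. It follows that $\Tor_j^S(I',\kk)\to\Tor_j^S(\bar I,\kk)$ is onto for every $j$. The Auslander--Buchsbaum formula gives $\depth\bar I\ge\depth I'=\depth I$.
\end{proof}

A \emph{flag} $\cU$ is a chain of subspaces $0=U_0\subset U_1\subset\cdots\subset U_r=S_1$ with $\dim U_k=k$. Choose coordinates so that $x_1,\ldots,x_k$ span $U_k$. For $0\ne g\in S$, let $\nu_\cU(g)\in\ZZ_{\ge0}^r$ be the lexicographically smallest exponent of a term of $g$. Its first entry is the multiplicity $c$ of $x_1$ as a factor of $g$. The other entries are obtained in the same way from the image of $g/x_1^c$ in $S/(x_1)$. Hence $\nu_\cU$ is a valuation that depends only on $\cU$. We write $\nu'_\cU(g)$ for its first $r-1$ entries, and we compare all such vectors lexicographically.

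The \emph{face} of $\cU$ is the set
\[
\sigma(\cU)=\{\bu\in\cB(\tau):u(E(U_k))=\tau(E(U_k))\text{ for all }k\}.
\]
It is nonempty by Lemma~\ref{lem:super}(iii). A face is \emph{minimal} if it does not properly contain the face of any flag.

Minimality is inherited in two ways. Flags with a fixed $U_1=\kk y$ correspond to flags $\bar\cU$ of $S/(y)$. Flags with a fixed $U_{r-1}$ correspond to flags $\cU^\circ$ of the subring $\kk[U_{r-1}]$. With $F=E(U_1)$ and $G=E(U_{r-1})$, Lemma~\ref{lem:super}(iii) gives
\begin{equation}\label{eq:faces}
\sigma(\cU)=\cB(\tau|_F)\times\sigma(\bar\cU)=\sigma(\cU^\circ)\times\cB(\tau/G).
\end{equation}
Here $\sigma(\bar\cU)$ is formed from $\tau/F$, and $\sigma(\cU^\circ)$ from $\tau|_G$. If $\sigma(\cU)$ is minimal, it follows that both of these faces are minimal.

\begin{lemma}\label{lem:degree}
Assume $\depth I\ge2$. Let $\sigma$ be a minimal face, let $\bu\in\sigma$, and put $f=\ell^{\bu}$. Let $g$ be a nonzero form such that
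\[
\nu'_\cU(g)\ge\nu'_\cU(f^s)\qquad\text{for every flag $\cU$ with face $\sigma$},
\]
with equality for at least one such flag. Then $\deg g\ge sd$.
\end{lemma}

\begin{proof}
We use induction on $r$. The depth assumption forces $r\ge2$, so there is nothing to prove for $r\le1$. Let $\cU$ be a flag with face $\sigma$ for which equality holds. Let $b$ be the least index such that $U_b$ contains a moving form, and put $b=r$ if there is no moving form.

For $k<b$, the set $E(U_k)$ is a disjoint union of sets $E(\kk y)$ with $y$ not moving. So $v(E(U_k))$ is the same for all $\mathbf v\in\cB(\tau)$, and $\sigma$ is defined by its equations with $k\ge b$ alone. Let $\Omega$ be the set of flags $\cV$ with $V_k=U_k$ for all $k\ge b$. Each $\cV\in\Omega$ has $\sigma(\cV)\subseteq\sigma$, and minimality gives $\sigma(\cV)=\sigma$.

Write $f=hf_1$, where $h$ collects the linear factors of $f$ that lie in $U_b$. Each of these factors spans $V_1$ for some $\cV\in\Omega$. Comparing the first entries of $\nu'_\cV(g)$ and $\nu'_\cV(f^s)$, we find that $h^s$ divides $g$. If $b=r$, then $h=f$ and we are done.

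Let $b<r$, and write $g=h^sg_1$. Then $\nu'_\cU(g_1)=\nu'_\cU(f_1^s)$. The first $b$ entries of this vector are zero, since $f_1$ is outside the prime ideal $(U_b)$. Hence $g_1\notin(U_b)$ as well. For a polynomial outside $(U_b)$, the value of $\nu_\cV$ is computed modulo $(U_b)$, so it is the same for all $\cV\in\Omega$. Consequently $\nu'_\cV(g)=\nu'_\cV(f^s)$ for every $\cV\in\Omega$. After replacing $\cU$ by a member of $\Omega$, we may assume that $U_1=\kk y$ with $y$ moving.

Put $F=E(U_1)$ and $a=\tau(F)=u(F)$. The form $y$ has multiplicity $a$ in $f$ and multiplicity $sa$ in $g$. Let $\bar f$ and $\bar g$ be the images of $f/y^a$ and $g/y^{sa}$ in $S/(y)$. Up to a scalar, $\bar f$ is the generator of $\bar I$ with exponent $\bu|_{E\setminus F}$, and this exponent lies in the minimal face $\bar\sigma=\sigma(\bar\cU)$. By \eqref{eq:faces}, every flag $\bar\cV$ with face $\bar\sigma$ comes from a flag $\cV$ with face $\sigma$, and
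\[
\nu'_\cV(g)=\bigl(sa,\nu'_{\bar\cV}(\bar g)\bigr),\qquad
\nu'_\cV(f^s)=\bigl(sa,\nu'_{\bar\cV}(\bar f^s)\bigr).
\]
So $\bar g$ and $\bar f$ satisfy the assumed inequalities, with equality at $\bar\cU$. Lemma~\ref{lem:depth} gives $\depth\bar I\ge2$. By induction, $\deg g-sa\ge s(d-a)$.
\end{proof}

\begin{proposition}\label{prop:valuation}
Let $\cU$ be a flag whose face $\sigma$ is minimal, let $\bu\in\sigma$, and put $f=\ell^{\bu}$. Then $\nu_\cU(g)\ge\nu_\cU(f^s)$ for every nonzero $g\in I^{(s)}$.
\end{proposition}

\begin{proof}
It suffices to treat homogeneous $g$. For $\mathbf v\in\cB(\tau)$, the first $k$ entries of $\nu_\cU(\ell^{\mathbf v})$ add up to $v(E(U_k))\ge\tau(E(U_k))=u(E(U_k))$. Hence $\nu_\cU(\ell^{\mathbf v})\ge\nu_\cU(f)$, and the assertion holds for $g\in I^s$. If $d=0$ or $\m\in\Ass(S/I)$, then $I^{(s)}=I^s$ and we are done. This covers $r\le1$. In the remaining case $\depth I\ge2$, and we use induction on $r$.

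Put $R=\kk[U_{r-1}]$, $\p=(U_{r-1})\subseteq S$, and $G=E(U_{r-1})$. Let $I_0=I(\tau|_G)\subseteq R$. By \eqref{eq:primary}, $IS_\p=I_0S_\p$. Every associated prime of $R/I_0$ extends to an associated prime of $S/I_0S$ contained in $\p$, and hence to an associated prime of $S/I$. Thus $\cA(I_0)\subseteq\cA(I)$, and \eqref{eq:symbolic} gives $I^{(s)}\subseteq I_0^{(s)}S$.

In coordinates adapted to $\cU$, we can therefore write $g=\sum_jg_jx_r^j$ with $g_j\in I_0^{(s)}$. The face $\sigma(\cU^\circ)$ is minimal and contains $\bu|_G$. By induction,
\[
\nu'_\cU(g)=\min_{g_j\ne0}\nu_{\cU^\circ}(g_j)\ge s\,\nu_{\cU^\circ}\Bigl(\prod_{i\in G}\ell_i^{u_i}\Bigr)=\nu'_\cU(f^s).
\]
The same argument applies to every flag with face $\sigma$. If the inequality is strict for $\cU$, the assertion follows. Otherwise Lemma~\ref{lem:degree} gives $\deg g\ge sd$. Since the entries of $\nu_\cU$ on a form add up to its degree, the last entry of $\nu_\cU(g)$ is then at least that of $\nu_\cU(f^s)$.
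\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Minimal faces exist because $\cB(\tau)$ is finite. Take $\cU$ and $f$ as in Proposition~\ref{prop:valuation}. Every nonzero element of $\m I^{(s)}$ has value strictly greater than $\nu_\cU(f^s)$, so $f^s\notin\m I^{(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $I=I(\tau)$. Theorem~\ref{thm:upper} and Corollary~\ref{cor:colon}, applied to $I^s=I(s\tau)$, give $\reg I^s=sd$ and part (ii). Let $K=\prod_{F\notin\cA(I)}P_F^{sd}$. Its order along $P_F$ is zero for $F\in\cA(I)$ and at least $sd$ for the other $F$. By \eqref{eq:colon} and \eqref{eq:symbolic}, $I^{(s)}=I^s:K$. This proves (iii) and the bound $\reg I^{(s)}\le sd$. Theorem~\ref{thm:lower} gives $sd\le\omega(I^{(s)})\le\reg I^{(s)}$, which completes (i).
\end{proof}

\begin{corollary}\label{cor:families}
The conclusions of Theorem~\ref{thm:main} hold for the following ideals.
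\begin{enumerate}
\item The ideal $(\ell_{i_1}\cdots\ell_{i_d}:i_1<\cdots<i_d)$, where $\ell_1,\ldots,\ell_n$ are any nonzero linear forms and $1\le d\le n$.
\item Every product of ideals each of which is polymatroidal in its own system of coordinates.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), substitute into a squarefree Veronese ideal. In (ii), write the factors in disjoint sets of variables. Their product is polymatroidal, and we substitute the given coordinates.
\end{proof}

\begin{example}
In $\kk[x,y,z,w]$, the forms $w,x+y+z$ are a regular sequence modulo $(xy,xz,yz)$. Hence
\[
I=(xy,xz,yz)(x+y+z,w)=(x,y)\cap(x,z)\cap(y,z)\cap(x+y+z,w).
\]
This is the ideal of four concurrent lines in $\mathbb P^3$, so it is not monomial in any coordinates. Corollary~\ref{cor:families}(ii) gives $\omega(I^{(s)})=\reg I^{(s)}=3s$. Since $xyzw^2\in I^{(2)}\setminus I^2$, it also gives $\reg(I^{(2)}/I^2)=5$.
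\end{example}

\begin{remark}
Symbolic powers defined by the minimal primes alone are also colon ideals of $I^s$, so Theorem~\ref{thm:main}(ii) applies to them. Their regularity can be smaller than $sd$, as $I=x_1\m$ shows when $r\ge2$.
\end{remark}

\section{Monomial ideals with linear powers}\label{sec:counter}

Let $A$ and $B$ be disjoint sets of $p\ge2$ and $q\ge2$ variables. Put $X=A\cup B$ and $m=p+q$. Let $Y=\{y_{ab}:a\in A,\ b\in B\}$ be further variables, and put $\n=(Y)$. We identify a subset of $X$ with the product of its elements. A pair in $X$ is \emph{pure} if it lies in $A$ or in $B$, and \emph{mixed} otherwise. In $\kk[X\cup Y]$, define
\[
I_{p,q}=(\text{triples in }X)+\n\cdot(\text{pure pairs})+(ab\,y_{ab}:a\in A,\ b\in B).
\]
This ideal is generated by squarefree cubics.

We begin with its symbolic powers. The use of the product of all variables as a generator of large degree is taken from H\`a and Trung \cite[Section~6]{HaTrung}.

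\begin{proposition}\label{prop:large}
We have $\omega(I_{p,q}^{(m-1)})\ge m+pq$. For every $s>2(m-1)$,
\[
\omega(I_{p,q}^{(s)})\ge(m+pq)\Bigl(\frac{s}{m-1}-2\Bigr).
\]
\end{proposition}

\begin{proof}
The maximal sets of variables that contain no generator are the sets $\{x\}\cup Y$ with $x\in X$, the sets $\{a,b\}\cup(Y\setminus\{y_{ab}\})$, and the pure pairs. The minimal primes are generated by their complements,
\[
X\setminus\{x\},\qquad(X\setminus\{a,b\})\cup\{y_{ab}\},\qquad(X\setminus\{x,x'\})\cup Y\quad(xx'\text{ pure}).
\]
A monomial lies in $I_{p,q}^{(s)}$ exactly when it has degree at least $s$ on each of these sets. Every variable belongs to a set of the second kind. So such a monomial is a minimal generator if it has degree exactly $s$ on all sets of the second kind. For $s=m-1$, the product of all $m+pq$ variables has these properties.

For $s>2(m-1)$, write $s=c(m-1)+e$ with $1\le e\le m-1$ and $c\ge2$. Put $v_x=c+1$ for $e+1$ elements $x\in X$ and $v_x=c$ for the others, so that $v(X)=s+c+1$. Give $x$ the exponent $v_x$, and give $y_{ab}$ the exponent $v_a+v_b-c-1$. The degree is at least $s$ on sets of the first kind and exactly $s$ on sets of the second kind. On sets of the third kind it is at least $s-(c+1)+pq(c-1)\ge s$. Every exponent is at least $c-1\ge s/(m-1)-2$, which gives the bound.
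\end{proof}

We turn to ordinary powers. Fix $s\ge1$. A \emph{decomposition} of $\alpha\in\ZZ_{\ge0}^X$ is a multiset $D$ of $s$ pairs and triples in $X$, called \emph{blocks}, whose product is the monomial $X^\alpha$. It contains exactly $t=3s-\alpha(X)$ pairs. Let $k(D)$ be the number of mixed pairs in $D$, and let $y_D$ be the product of the corresponding variables $y_{ab}$. Then
\begin{equation}\label{eq:power}
I_{p,q}^s=\sum_\alpha X^\alpha M_\alpha,\qquad M_\alpha=\sum_Dy_D\,\n^{t-k(D)},
\end{equation}
where $\alpha$ runs over the vectors that have a decomposition and $D$ runs over the decompositions of $\alpha$.

Call $D$ \emph{reduced} if there is no decomposition $D'$ of $\alpha$ for which $y_{D'}$ properly divides $y_D$. Only reduced decompositions are needed in \eqref{eq:power}. For $a\in A$ and $b\in B$, we single out three types of decompositions.
\begin{itemize}
\item $D$ has \emph{type $a$} if every mixed pair and every triple meets $A$ exactly in $\{a\}$, and every pair inside $A$ contains $a$. \emph{Type $b$} is defined symmetrically.
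\item $D$ has \emph{type $(a,b)$} if every mixed pair and every triple contains both $a$ and $b$, and every pure pair contains $a$ or $b$.
\end{itemize}

\begin{lemma}\label{lem:types}
Every reduced decomposition $D$ with $k(D)\ge2$ has one of these types.
\end{lemma}

\begin{proof}
Each replacement below preserves the product and the number of blocks, removes a mixed pair, and creates none. So none of them is available in $D$. The letters $a,a',a''$ denote elements of $A$, and $b,b',b''$ denote elements of $B$.

Two disjoint mixed pairs $ab,a'b'$ could be replaced by $aa',bb'$. Hence the mixed pairs meet pairwise. They are edges of a bipartite graph, so they have a common element.

Let $ab$ be a mixed pair and $Z$ a triple of $D$. If $b\notin Z$ and $Z$ contains some $a'\ne a$, then $ab,Z$ could be replaced by $aa',Zb/a'$. Thus $b\notin Z$ implies $Z\cap A\subseteq\{a\}$. Likewise $a\notin Z$ implies $Z\cap B\subseteq\{b\}$. As $|Z|=3$, the triple contains $a$ or $b$, and in all cases
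\begin{equation}\label{eq:triple}
Z\cap A=\{a\}\qquad\text{or}\qquad Z\cap B=\{b\}.
\end{equation}

Suppose first that $D$ has two different mixed pairs. By symmetry, they are $ab$ and $ab'$, and all mixed pairs contain $a$. Applying \eqref{eq:triple} to both gives $Z\cap A=\{a\}$ for every triple $Z$. If a pair $a'a''$ of $D$ avoided $a$, then $ab,ab',a'a''$ could be replaced by $aa',aa'',bb'$. So $D$ has type $a$.

Suppose now that all mixed pairs equal $ab$ and that $D$ has none of the types $a$, $b$, $(a,b)$. Since type $(a,b)$ fails, some pure pair avoids both $a$ and $b$, or some triple avoids one of them. By symmetry and \eqref{eq:triple}, we may assume that $D$ has a block $Z=a'a''$ or $Z=a'a''b$ with $a\notin Z$. Since type $b$ fails, \eqref{eq:triple} shows that $D$ also has a pair $b'b''$ avoiding $b$, or a triple $ab'b''$ with $b'\ne b$. The respective replacements
\[
ab,\ ab,\ Z,\ b'b''\ \longmapsto\ aa',\ bb',\ bb'',\ Za/a'
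\qquad\text{and}\qquad
ab,\ Z,\ ab'b''\ \longmapsto\ bb',\ Za/a',\ aa'b''
\]
give a contradiction.
\end{proof}

\begin{lemma}\label{lem:slices}
If $t\ge1$, then $M_\alpha$ is polymatroidal.
\end{lemma}

\begin{proof}
If $k(D)\le1$ for all reduced $D$, then $M_\alpha$ is $\n^{t-1}$ times an ideal generated by variables, and the claim holds. Otherwise fix a reduced $D_0$ with $k=k(D_0)\ge2$.

Adding the contributions of the blocks shows that every decomposition $D$ of $\alpha$ satisfies
\[
\alpha_a-\alpha(A\setminus\{a\})\le s-t+k(D),\qquad
\alpha_a+\alpha_b\le2s-t+k(D).
\]
Equality holds in the first exactly when $D$ has type $a$, and in the second exactly when $D$ has type $(a,b)$. There is a symmetric inequality for type $b$. So a decomposition that has a type minimizes $k(D)$, and all minimizers share that type. By Lemma~\ref{lem:types}, the minimum is $k$. A second use of that lemma shows that every reduced decomposition is a minimizer. Hence
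\[
M_\alpha=\n^{t-k}N,\qquad N=(y_D:k(D)=k),
\]
and all decompositions occurring in $N$ have the type of $D_0$.

For type $(a,b)$, we get $N=(y_{ab}^k)$. By symmetry it remains to treat type $a$. Here every block other than a mixed pair meets $B$ in zero or two elements, and $h=(\alpha(B)-k)/2$ blocks meet it in two. Therefore $y_D=\prod_by_{ab}^{\mu_b}$, where
\begin{equation}\label{eq:box}
\mu\in\ZZ_{\ge0}^B,\qquad\mu(B)=k,\qquad0\le\alpha_b-\mu_b\le h\quad(b\in B).
\end{equation}
Conversely, let $\mu$ satisfy \eqref{eq:box}. List each $b$ consecutively $\alpha_b-\mu_b$ times, and match the $j$th entry with the $(j+h)$th for $1\le j\le h$. This gives $h$ pairs in $B$. Use them in place of the two-element intersections of the blocks of $D_0$ with $B$, and take $\mu_b$ copies of $ab$ as the mixed pairs. The result is a decomposition of $\alpha$ that realizes $\mu$.

The exponents of $\cG(N)$ are thus all integer points of a box with a given coordinate sum. Such a set has the exchange property. So $N$ is polymatroidal in every case, and so is the product $\n^{t-k}N$.
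\end{proof}

\begin{proposition}\label{prop:quotients}
Every power of $I_{p,q}$ has linear quotients.
\end{proposition}

\begin{proof}
We use that polymatroidal ideals have linear quotients \cite[Proposition~5.2]{ConcaHerzog}. Order the generators $X^\alpha w$ of $I_{p,q}^s$, with $w\in\cG(M_\alpha)$, by increasing $t$. Those with $t=0$ generate a power of a squarefree Veronese ideal, and we list them in an order with linear quotients. For each $t\ge1$, take the vectors $\alpha$ in any order. For each $\alpha$, use an order of $\cG(M_\alpha)$ with linear quotients, which exists by Lemma~\ref{lem:slices}.

Let $g=X^\alpha w$ have $t\ge1$, and let $Q$ be the colon of the ideal of earlier generators by $g$. We claim that $x\in Q$ for every $x\in X$ with $\alpha_x<s$. Write $g$ as a product of $s$ generators of $I_{p,q}$. If a factor contains some $y\in Y$ and avoids $x$, replace $y$ by $x$ in that factor. Otherwise there are a factor $xx'y$ with $y\in Y$ and a triple factor $Z$ avoiding $x$. Choose $x''\in Z\setminus\{x'\}$, and replace these two factors by $xx'x''$ and $Zx/x''$. In both cases $xg/y$ is an earlier generator, which proves the claim.

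An earlier generator $X^\beta w'$ with $\beta\ne\alpha$ has $\beta(X)\ge\alpha(X)$. So $\alpha_x<\beta_x\le s$ for some $x$, and its contribution to $Q$ is divisible by the variable $x\in Q$. The earlier generators with $\beta=\alpha$ contribute an ideal generated by variables of $Y$. Hence $Q$ is generated by variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $W$ be a product of $d-3$ new variables, and put $I=WI_{p,p}$. By Proposition~\ref{prop:quotients}, $I^s=W^sI_{p,p}^s$ has linear quotients, so $\reg I^s=sd$. Since $I^{(s)}=W^sI_{p,p}^{(s)}$, Proposition~\ref{prop:large} gives
\[
\liminf_{s\to\infty}\frac{\omega(I^{(s)})}{s}\ge\frac{p^2+2p}{2p-1}.
\]
The right side exceeds $Cd$ for large $p$.
\end{proof}

\begin{example}
The ideal $I=I_{3,4}$ has $19$ variables, and $\reg I^{(6)}\ge19>18=\reg I^6$ over every field.
\end{example}

\begin{corollary}\label{cor:threshold}
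Let $d\ge1$. The equality $\reg I^{(s)}=\reg I^s$ holds for all $s\ge1$ and all squarefree monomial ideals $I$ of degree $d$ whose powers have linear resolutions if and only if $d\le2$.
\end{corollary}

\begin{proof}
For $d=1$, the ideal is a linear prime and $I^{(s)}=I^s$. For $d=2$, it is the edge ideal of a co-chordal graph \cite{Froberg}, and $\reg I^{(s)}=2s$ by \cite[Theorem~1.1]{ANcochordal}. For $d\ge3$, apply Theorem~\ref{thm:counter} with $C=1$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:threshold} settles the regularity part of Question~D for squarefree ideals in every degree. We do not decide it for quadratic monomial ideals that are neither squarefree nor polymatroidal.
\end{remark}

\end{document}
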